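\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\bs}{\mathbf s}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering]{A short proof of the existence of scattering orbits in the planar restricted $(N+1)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the primaries of the planar restricted $(N+1)$-body problem move periodically and do not collide. A theorem of G.~Yu states that any two asymptotic directions are joined by a parabolic orbit, and by a hyperbolic orbit of any positive limiting energy. Each orbit has at most one collision, which is regularizable.

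We give a short self-contained proof that treats the two cases together. The action is renormalized by a boundary term which makes it monotone in the time interval, and it is minimized on a double cover of the plane branched at two primaries. Collisions are handled by one application of the Lagrange multiplier rule and a change of sign of a square root. No Marchal-type lemma, collision asymptotics, blow-up or Hardy inequality is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $N\ge2$ primaries with masses $m_1,\dots,m_N>0$ follow a periodic collision-free solution $q_1(t),\dots,q_N(t)$ of the Newtonian $N$-body problem in the plane $\rr^2=\cc$. A massless body in their field obeys
\begin{equation}\label{eq:newton}
\ddot x=\nabla U(x,t),\qquad U(x,t)=\sum_{i=1}^N\frac{m_i}{|x-q_i(t)|}.
\end{equation}
This is the planar restricted $(N+1)$-body problem. We write $P$ for the period and put
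\[
m=\sum_i m_i,\qquad \alpha=(9m/2)^{1/3},\qquad \rho=\max_{i,t}|q_i(t)|>0 .
\]

In the terminology of Chazy \cite{Chazy}, an orbit that escapes to infinity is \emph{hyperbolic} if its speed has a positive limit, and \emph{parabolic} if its speed tends to zero. Chen and Yu \cite{CY} constructed orbits of both kinds with a given initial position and a given direction of escape. The scattering problem asks for an orbit whose directions are prescribed in both the past and the future. In the known answer the orbit may have a collision of the following type.

\begin{dfn}\label{dfn:reg}
Let $x$ be continuous, solve \eqref{eq:newton} for $t\ne t_0$ near $t_0$, and satisfy $x(t_0)=q_i(t_0)$. Put $y=x-q_i$. The collision is \emph{regularizable} if the direction $y/|y|$ and the Kepler energy $\frac12|\dot y|^2-m_i/|y|$ have finite two-sided limits at $t_0$.
\end{dfn}

This is the criterion used in \cite{BDP20,Yu}. We will also see directly that our orbits solve the regularized equations of Levi-Civita \cite{LC} across the collision. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Yu}.

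\begin{thm}[Yu]\label{thm:main}
For every $h\ge0$ and all unit vectors $\bs^-,\bs^+\in\cc$ there is a solution $x:\rr\to\cc$ of \eqref{eq:newton}, either collision-free or with a single regularizable collision, such that as $t\to\pm\infty$
\begin{enumerate}
\item[(a)] $x(t)=\sqrt{2h}\,|t|\,\bs^\pm+\dfrac{m}{2h}(\ln|t|)\,\bs^\pm+O(1)$, if $h>0$;
\item[(b)] $x(t)=\alpha|t|^{2/3}\bs^\pm+O(|t|^{1/2})$, if $h=0$.
\end{enumerate}
In both cases $|\dot x(t)|\to\sqrt{2h}$.
\end{thm}

Like Yu, we minimize a renormalized action among paths that are held back by two of the primaries. The normalization of time by the period and the final integration in Section~\ref{sec:proof} also come from \cite{Yu}. We replace the arguments for the two main difficulties.

The first difficulty is at infinity. Following \cite{BDFT,PT}, Yu subtracts the action of a reference path. Invariance under time shifts then requires a computation. Coercivity and lower semicontinuity are proved separately for $h>0$ and $h=0$, in the latter case through Hardy's inequality and expansions of $U$. We subtract instead the values of a radial function $S$ at the two endpoints. The result increases with the time interval, so its limit is a supremum of lower semicontinuous functionals, and shift invariance is evident. One estimate, Lemma~\ref{lem:tail}, then gives compactness and the leading asymptotics for all $h\ge0$. The function $S$ is a subsolution of the Hamilton--Jacobi equation. This use of subsolutions is classical, and it underlies the Busemann functions of \cite{MV}. A related radial bound is used in \cite{LY} for strong force potentials.

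The second difficulty is collisions. In \cite{Yu} they are treated with the Marchal-type lemma of \cite{CY}, Sundman's estimates, a blow-up and comparison with Keplerian arcs, and a time variation for the energy. The forced Kepler problem was treated by similar means in \cite{BDP20}. We constrain only the \emph{parity} of a winding number, which amounts to fixing signs of a square root. The Lagrange multiplier rule shows that this square root passes through a collision smoothly and with nonzero speed. An unwanted collision would allow us to reverse its sign on one side, and so to produce a minimizer with a corner. The regularized functional in this step is a local form of the one introduced by Barutello, Ortega and Verzini \cite{BOV}; we prove what we need about it.

Branched double covers go back to Birkhoff \cite{Bir}, and they are a standard tool for the problem with fixed centers, where orbits become geodesics \cite{Bol,KK}. For fixed centers, Levi-Civita coordinates are applied to minimizers in \cite{ST}, and parabolic scattering is studied variationally in \cite{BDP18}. Birkhoff's cover is combined with the functional of \cite{BOV} in \cite{FK} to study periodic orbits. None of the results cited in this introduction is used in our proofs.

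\section{Minimizers linked with a pair of masses}\label{sec:linked}

Fix $h\ge0$ and $\bs^\pm$ from now on, and let
\[
\A(x;a,b)=\int_a^b\Big(\frac12|\dot x|^2+U(x,t)+h\Big)\,dt\in[0,\infty].
\]
Let $\X$ be the set of $x\in H^1_{loc}(\rr,\cc)$ with $|x|\to\infty$ and $x/|x|\to\bs^\pm$ as $t\to\pm\infty$.

\begin{dfn}
A \emph{lift} of $x\in\X$ is a continuous function $w:\rr\to\cc$ with
\[
w^2=(x-q_1)(x-q_2),\qquad \lim_{t\to\pm\infty}w/x=\pm1 .
\]
A path that has a lift is \emph{linked}. The set of linked paths is denoted by $\Lambda$.
\end{dfn}

Thus a linked path runs from one end to the other of the double cover branched at $m_1$ and $m_2$. If it avoids these masses, this says that the loop $(x-q_1)/(x-q_2)$ has odd winding number about $0$.

By a \emph{root} we always mean a continuous square root. Every continuous function on an interval has one: choose it on each component of the set where the function is nonzero, and extend by zero. A \emph{tube} is a set
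\[
\{(\xi,t):\ a\le t\le b,\ |\xi-c(t)|<\ep\}
\]
with continuous center $c$. Tubes are contractible, so a continuous function without zeros on a tube also has a root.

\begin{lem}\label{lem:top}
Let $x\in\X$.
\begin{enumerate}
\item[(a)] If $x$ collides with $m_1$ or $m_2$, then $x\in\Lambda$.
\item[(b)] If $x\in\Lambda$, then $|x(t_0)|\le\rho$ for some $t_0$.
\item[(c)] If $x_n\in\Lambda$ converge to $x$ locally uniformly, and there is $T>0$ with $|x_n(t)|,|x(t)|>\rho$ for all $n$ and all $|t|\ge T$, then $x\in\Lambda$.
\item[(d)] If $x\in\Lambda$ and $x|_{[a,b]}$ lies in a tube that misses $m_1$ and $m_2$, then replacing $x|_{[a,b]}$ by an $H^1$ path in the tube with the same endpoints gives a linked path.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q(\xi,t)=(\xi-q_1(t))(\xi-q_2(t))$. For $|\xi|>\rho$ the principal branch gives a root
\[
W(\xi,t)=\xi\sqrt{1-q_1(t)/\xi}\,\sqrt{1-q_2(t)/\xi}
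\]
of $Q$. On a time interval where $|x|>\rho$, any root $w$ of $Q(x(t),t)$ equals $W(x,t)$ or $-W(x,t)$ throughout. It is a lift exactly when this sign is $-$ near $-\infty$ and $+$ near $+\infty$. This proves (b). It also proves (a), since the sign of $w$ can be chosen independently on the two sides of a zero.

For (c) we may assume by (a) that $x$ avoids $m_1$ and $m_2$. Let $w_n$ be lifts of $x_n$, and let $w$ be the root of $Q(x(t),t)$ that equals $-W(x,t)$ for $t\le-T$. Then $(w_n/w)^2\to1$ uniformly on $[-T,T]$, and $w_n/w\to1$ at $-T$. By connectedness $w_n/w\to1$ at $T$ too. So $w(T)=W(x(T),T)$, and $w$ is a lift.

For (d), a lift of $x$ equals $g(x(t),t)$ on $[a,b]$ for some root $g$ of $Q$ on the tube. The same formula lifts the new path.
\end{proof}

\begin{dfn}
A path $x\in\Lambda$ is a \emph{linked minimizer} if, for all $a<b$, the action $\A(x;a,b)$ is finite and is at most $\A(\tilde x;a,b)$ for every $\tilde x\in\Lambda$ that equals $x$ outside $(a,b)$.
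\end{dfn}

Let $x$ be a linked minimizer. By Lemma~\ref{lem:top}(d) it solves \eqref{eq:newton} away from its collision times. Suppose that $x(t_0)=q_i(t_0)$. Choose $\ep>0$ and $a<t_0<b$ so that the tube with center $q_i$ contains $x|_{[a,b]}$ and its closure misses the other primaries. Put
\[
y=x-q_i,\qquad \tau(t)=\int_a^t\frac{ds}{|y(s)|},\qquad a\le t\le b .
\]
Since the action is finite, $\tau$ is absolutely continuous and strictly increasing. A prime will denote $d/d\tau$. We call a root $z$ of $y$ on $[a,b]$ \emph{minimizing} if
\[
\A(x;a,b)\le\A(q_i+\tilde z^2;a,b)
\]
for every continuous $\tilde z$ with $\tilde z^2\in H^1$, $|\tilde z|^2<\ep$, $\tilde z(a)=z(a)$ and $\tilde z(b)=z(b)$.

\begin{lem}\label{lem:LC}
A minimizing root $z$ is a $C^2$ function of $\tau$, and $z'\ne0$ wherever $z=0$. If such a root exists, then $\frac12|\dot y|^2-m_i/|y|$ extends continuously to $[a,b]$.
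\end{lem}

We prove this lemma in Section~\ref{sec:LC}. It settles all questions about collisions.

\begin{prop}\label{prop:coll}
A linked minimizer has at most one collision. Such a collision is with $m_1$ or $m_2$, and it is regularizable.
\end{prop}

\begin{proof}
Consider a collision at $t_0$, with the notation above. For a root $z$ of $y$, let $z^*$ be the root that equals $z$ for $t\le t_0$ and $-z$ for $t\ge t_0$. By Lemma~\ref{lem:LC},
\begin{equation}\label{eq:flip}
z\text{ and }z^*\text{ cannot both be minimizing},
\end{equation}
because if $z$ is differentiable at $\tau(t_0)$ with $z'\neq0$, then $z^*$ has a corner there.

If $i\ge3$, every root is minimizing by Lemma~\ref{lem:top}(d), which contradicts \eqref{eq:flip}. So $i$ is $1$ or $2$, say $i=1$. Let $g$ be a root of $\xi-q_2(t)$ on the tube. For any lift $w$ of $x$, the root $z=w/g(x,t)$ of $y$ is minimizing. Indeed, the path obtained by substituting $q_1+\tilde z^2$ for $x$ on $[a,b]$ is linked, with lift $\tilde z\,g(q_1+\tilde z^2,t)$ on $[a,b]$ and $w$ elsewhere.

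Suppose there is another collision at a time $t_1>t_0$, and take $b<t_1$. This collision is also with $m_1$ or $m_2$, so $w(t_0)=w(t_1)=0$. Reversing the sign of $w$ on $[t_0,t_1]$ gives another lift of $x$, and the corresponding root of $y$ is $z^*$. This again contradicts \eqref{eq:flip}.

Finally, Lemma~\ref{lem:LC} shows that the Kepler energy has a limit at $t_0$, and that $y/|y|=z^2/|z|^2$ tends from both sides to the value of $z'^2/|z'|^2$ at $\tau(t_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $r\ge0$ define
\[
v(r)=\sqrt{2h+\frac{2m}{r+\rho}},\qquad S(r)=\int_0^r v(s)\,ds .
\]
For a path $x\in H^1_{loc}$ with $r=|x|$, completing the square gives, almost everywhere,
\begin{equation}\label{eq:square}
\begin{split}
\frac12|\dot x|^2&+U(x,t)+h-\frac{d}{dt}S(r)\\
&=\frac12\big(\dot r-v(r)\big)^2+\frac12\big(|\dot x|^2-\dot r^2\big)+\Big(U(x,t)-\frac{m}{r+\rho}\Big).
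\end{split}
\end{equation}
All three terms on the right are nonnegative, the last because $|x-q_i|\le r+\rho$. Together with the same identity in reversed time, this gives
\[
\A(x;a,b)\ge\big|S(|x(b)|)-S(|x(a)|)\big| .
\]
Hence the quantity
\[
\B(x;a,b)=\A(x;a,b)-S(|x(a)|)-S(|x(b)|)
\]
does not decrease when $[a,b]$ is enlarged. Our renormalized action is
\begin{equation}\label{eq:B}
\B(x)=\sup_{a\le b}\B(x;a,b)=\lim_{b\to\infty}\B(x;-b,b)\in(-\infty,\infty].
\end{equation}
Let $\ell(t)=\sqrt{2h}\,t$ if $h>0$, and $\ell(t)=\alpha t^{2/3}$ if $h=0$. The next result is proved in Section~\ref{sec:exist}.

\begin{prop}\label{prop:exist}
The functional $\B$ attains a finite minimum on $\Lambda$, at a path $x$ satisfying
\begin{equation}\label{eq:lead}
x(t)=\ell(|t|)\,\bs^\pm+O(|t|^{1/2}),\qquad t\to\pm\infty .
\end{equation}
\end{prop}

Let $x$ be this path. If $\tilde x\in\Lambda$ equals $x$ outside $(a,b)$, then \eqref{eq:B} gives
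\[
0\le\B(\tilde x)-\B(x)=\A(\tilde x;a,b)-\A(x;a,b).
\]
So $x$ is a linked minimizer. By Proposition~\ref{prop:coll} it is a solution of \eqref{eq:newton} with at most one collision, and that collision is regularizable.

It remains to check the asymptotics. By time reversal it is enough to consider $t\to+\infty$. Substituting \eqref{eq:lead} into \eqref{eq:newton} gives
\[
\ddot x=-m\,\ell(t)^{-2}\bs^++O\big(t^{1/2}\ell(t)^{-3}\big).
\]
This is integrable at infinity, so $\dot x$ has a limit, which equals $\lim x(t)/t=\sqrt{2h}\,\bs^+$. When $h=0$, statement (b) is \eqref{eq:lead}. When $h>0$, integration from $t$ to $\infty$ gives
\[
\dot x=\sqrt{2h}\,\bs^++\frac{m}{2ht}\,\bs^++O(t^{-3/2}),
\]
and a second integration gives (a). \qed

\begin{rem}
The proof uses only that the $q_i$ are smooth, periodic and distinct at each time. As in \cite{Yu}, any two primaries can take the roles of $m_1$ and $m_2$.
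\end{rem}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}

Let $R$ solve $\dot R=v(R)$ with $R(0)=0$. If $h=0$, then $(R+\rho)^{3/2}=\rho^{3/2}+\frac32\sqrt{2m}\,t$. If $h>0$, then $R\ge\sqrt{2h}\,t$, and therefore $\dot R=\sqrt{2h}+O(1/t)$. In either case
\begin{equation}\label{eq:R}
R(t)=\ell(t)+O(\ln t),\qquad t\to\infty .
\end{equation}

\begin{lem}\label{lem:tail}
For every $K$ there are $C,T>0$ with the following property. If $x\in\X$, $\B(x)\le K$, and $|x(t_0)|\le\rho$ for some $|t_0|\le P$, then
\begin{equation}\label{eq:tail}
\big|x(t)-\ell(|t|)\,\bs^\pm\big|\le C|t|^{1/2}\qquad\text{for }\pm t\ge T .
\end{equation}
\end{lem}

\begin{proof}
By time reversal we need only treat positive $t$. Constants below may depend on $K$, but not on $x$ or $t_0$. Let $r=|x|$. The integral of \eqref{eq:square} over $[t_0,t]$ equals $\B(x;t_0,t)+2S(r(t_0))$, which is at most $K+2S(\rho)$. Hence
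\begin{equation}\label{eq:L2}
\int_{t_0}^\infty\big(\dot r-v(r)\big)^2\,dt\le C,\qquad
\int_{t_0}^\infty\big(|\dot x|^2-\dot r^2\big)\,dt\le C .
\end{equation}
Since $v$ is decreasing, for almost every $t\ge t_0$ we have
\[
\frac{d}{dt}\big|r(t)-R(t-t_0)\big|\le\big|\dot r-v(r)\big| .
\]
The first bound in \eqref{eq:L2} and the Cauchy--Schwarz inequality give
\[
|r(t)-R(t-t_0)|\le\rho+C\sqrt{t-t_0}.
\]
By \eqref{eq:R} there is then a $T$ such that $|r-\ell|\le C\sqrt t$ and $r\ge\ell/2$ for $t\ge T$.

For these $t$ put $u=x/r$, so that $|\dot x|^2-\dot r^2=r^2|\dot u|^2$. Since $u\to\bs^+$, the second bound in \eqref{eq:L2} gives
\[
|u(t)-\bs^+|\le\int_t^\infty|\dot u|\le C\Big(\int_t^\infty\ell^{-2}\Big)^{1/2}\le\frac{C\sqrt t}{\ell(t)} .
\]
Thus $|x-\ell\bs^+|\le|r-\ell|+\ell\,|u-\bs^+|\le C\sqrt t$.
\end{proof}

We next find a linked path on which $\B$ is finite. Take $x(t)=R(|t|)\bs^\pm$ for large $\pm t$, and $x(t)=q_1(t)+|t|^{2/3}$ near $t=0$. Join these pieces by smooth arcs that avoid the primaries. This is possible by general position, because the graphs of the $q_i$ are curves in the three-dimensional space $\cc\times\rr$. The path is linked by Lemma~\ref{lem:top}(a), and its action is finite on bounded intervals. For large $t$ the first two terms on the right of \eqref{eq:square} vanish, and the third is $O(R^{-2})=O(t^{-4/3})$, which is integrable. The same holds in reversed time. So $\B(x)<\infty$.

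Now let $x_n$ be a minimizing sequence for $\B$ in $\Lambda$, with $\B(x_n)\le K$. A time shift by a multiple of $P$ preserves both $\Lambda$ and $\B$. By Lemma~\ref{lem:top}(b) we may therefore assume that $|x_n(t_n)|\le\rho$ for some $|t_n|\le P$. Then all the $x_n$ satisfy \eqref{eq:tail} with the same $C$ and $T$. Enlarge $T$ so that \eqref{eq:tail} forces $|x(t)|>\rho$ for $|t|\ge T$.

For each $b\ge T$ the points $x_n(\pm b)$ are bounded in $n$, and hence so is
\[
\A(x_n;-b,b)\le K+S(|x_n(-b)|)+S(|x_n(b)|).
\]
Thus a subsequence converges to a path $x$, weakly in $H^1$ and uniformly on every bounded interval. The limit satisfies \eqref{eq:tail}. In particular it belongs to $\X$, and it is linked by Lemma~\ref{lem:top}(c). By weak lower semicontinuity of the kinetic term and Fatou's lemma for the potential,
\[
\B(x;-b,b)\le\liminf_{n\to\infty}\B(x_n;-b,b)\le\lim_{n\to\infty}\B(x_n)=\inf_\Lambda\B .
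\]
Letting $b\to\infty$ shows that $x$ is a minimizer. \qed

\section{Proof of Lemma \ref{lem:LC}}\label{sec:LC}

We keep the notation of Section~\ref{sec:linked} and write $\la\cdot,\cdot\ra$ for the real inner product on $\cc$. After integrating $\la\dot y,\dot q_i\ra$ by parts, we see that $\A(q_i+y;a,b)$ differs from
\[
\J(y)=\int_a^b\Big(\frac12|\dot y|^2+\frac{m_i}{|y|}+F(y,t)\Big)\,dt
\]
by a quantity that depends only on the endpoints of $y$. Here
\[
F(y,t)=\sum_{j\ne i}\frac{m_j}{|y+q_i(t)-q_j(t)|}-\la\ddot q_i(t),y\ra
\]
is smooth on a neighborhood of $\{|y|\le\ep\}\times[a,b]$. Away from collisions, equation \eqref{eq:newton} reads
\begin{equation}\label{eq:rel}
\ddot y=\nabla F-m_i\,y/|y|^3 .
\end{equation}

We will use the following fact twice. Suppose a continuous function on a compact interval is locally $H^1$ off its zero set, and its derivative there is square integrable. Then it belongs to $H^1$, and its derivative vanishes almost everywhere on the zero set. Indeed, it is the sum of its restrictions to the components of the set where it is nonzero, each extended by zero, and this sum converges in $H^1$.

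\smallskip
\emph{Step 1: change of variables.} Let $\sigma=\tau(b)$. For $\zeta\in H^1([0,\sigma],\cc)$ near $z$ put
\[
t_\zeta(\tau)=a+\int_0^\tau|\zeta|^2,\qquad
J(\zeta)=\int_0^\sigma\Big(2|\zeta'|^2+m_i+|\zeta|^2F(\zeta^2,t_\zeta)\Big)\,d\tau .
\]
Regard $z$ as a function of $\tau$. The zero set of $y$ is null because the action is finite, and its image under the absolutely continuous map $\tau$ is null too. Off this set,
\begin{equation}\label{eq:change}
dt=|z|^2\,d\tau,\qquad \frac{dt}{|y|}=d\tau,\qquad \frac12|\dot y|^2\,dt=2|z'|^2\,d\tau .
\end{equation}
Hence $z\in H^1([0,\sigma],\cc)$, the function $t_z$ is the inverse of $\tau(t)$, and $J(z)=\J(y)$.

Conversely, let $\zeta\in H^1$ have the same endpoints as $z$ and satisfy $|\zeta|^2<\ep$ and
\begin{equation}\label{eq:constraint}
\int_0^\sigma|\zeta|^2\,d\tau=b-a .
\end{equation}
The map $t_\zeta$ is nondecreasing and onto $[a,b]$, and $\zeta$ vanishes on any interval where $t_\zeta$ is constant. So $\tilde z(t_\zeta(\tau))=\zeta(\tau)$ defines a continuous function $\tilde z$ on $[a,b]$. Moreover $t_\zeta$ is a $C^1$ diffeomorphism from $\{\zeta\ne0\}$ onto $\{\tilde z\ne0\}$, and the latter set has full measure by \eqref{eq:constraint}. On these sets \eqref{eq:change} holds with $\zeta,\tilde z^2$ in place of $z,y$. It follows that $\tilde z^2\in H^1$, and that $\J(\tilde z^2)$ is the part of the integral $J(\zeta)$ taken over $\{\zeta\neq0\}$. The remaining part is nonnegative. As $z$ is minimizing,
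\[
J(z)=\J(y)\le\J(\tilde z^2)\le J(\zeta).
\]

\smallskip
\emph{Step 2: the multiplier rule.} We have shown that $z$ is a local minimum of the $C^1$ functional $J$, with fixed endpoints and under the constraint \eqref{eq:constraint}. The constraint is regular because $z\not\equiv0$. The variation of $t_\zeta(\tau)$ at $z$ in a direction $\eta\in H^1_0$ is $2\int_0^\tau\la z,\eta\ra$. Using this and Fubini's theorem, we obtain a multiplier $\lambda\in\rr$ such that
\[
\int_0^\sigma\Big(4\la z',\eta'\ra+2\big\la Ez+|z|^2\bar z\,\nabla F,\eta\big\ra\Big)\,d\tau=0
\qquad\text{for all }\eta\in H^1_0,
\]
where $F$ and its derivatives are evaluated at $(z^2,t_z)$, and
\[
E(\tau)=\lambda+F+\int_\tau^\sigma|z|^2\,\partial_tF .
\]
The function $E$ is continuous. Therefore $z$ is of class $C^2$, and on all of $[0,\sigma]$
\begin{equation}\label{eq:LC}
2z''=Ez+|z|^2\bar z\,\nabla F,\qquad t'=|z|^2,\qquad E'=2\la\nabla F,zz'\ra .
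\end{equation}
These are the regularized equations of Levi-Civita.

\smallskip
\emph{Step 3: the energy.} Where $z\ne0$ we have $\dot y=2z'/\bar z$. Differentiating once more and using \eqref{eq:LC}, we get
\[
\ddot y=\frac1{|z|^2}\Big(\frac{2z''}{\bar z}-\frac{2|z'|^2}{\bar z^2}\Big)
=\nabla F-\big(2|z'|^2-E|z|^2\big)\frac{y}{|y|^3}.
\]
Comparison with \eqref{eq:rel} shows that
\[
2|z'|^2-E|z|^2=m_i
\]
on the dense set $\{z\ne0\}$, and hence everywhere. At a zero of $z$ this gives $|z'|^2=m_i/2\ne0$. Elsewhere it gives $\frac12|\dot y|^2-m_i/|y|=E$, so $E$ is the required continuous extension. \qed

\begin{thebibliography}{99}

\bibitem{BOV} V.~Barutello, R.~Ortega and G.~Verzini, \emph{Regularized variational principles for the perturbed Kepler problem}, Adv. Math. \textbf{383} (2021); arXiv:2003.09383.

\bibitem{Bir} G.~D. Birkhoff, \emph{The restricted problem of three bodies}, Rend. Circ. Mat. Palermo \textbf{39} (1915), 265--334.

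\bibitem{Bol} S.~V. Bolotin, \emph{Nonintegrability of the $n$-center problem for $n>2$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1984), no.~3, 65--68.

\bibitem{BDFT} A.~Boscaggin, W.~Dambrosio, G.~Feltrin and S.~Terracini, \emph{Parabolic orbits in Celestial Mechanics: a functional-analytic approach}, Proc. London Math. Soc. \textbf{123} (2021), 203--230.

\bibitem{BDP18} A.~Boscaggin, W.~Dambrosio and D.~Papini, \emph{Parabolic solutions for the planar $N$-centre problem: multiplicity and scattering}, Ann. Mat. Pura Appl. \textbf{197} (2018); arXiv:1704.01307.

\bibitem{BDP20} A.~Boscaggin, W.~Dambrosio and D.~Papini, \emph{Periodic solutions to a forced Kepler problem in the plane}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1902.08407.

\bibitem{Chazy} J.~Chazy, \emph{Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^it ind\'efiniment}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{39} (1922), 29--130.

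\bibitem{CY} K.-C. Chen and G.~Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849.

\bibitem{FK} U.~Frauenfelder and S.~Kim, \emph{A variational approach to time-dependent planar two-center Stark--Zeeman systems}, arXiv:2507.04904.

\bibitem{KK} M.~Klein and A.~Knauf, \emph{Classical Planar Scattering by Coulombic Potentials}, Lecture Notes in Physics Monographs 13, Springer, 1992.

\bibitem{LC} T.~Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. \textbf{42} (1920), 99--144.

\bibitem{LY} J.~Lie and G.~Yu, \emph{Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781.

\bibitem{MV} E.~Maderna and A.~Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. \textbf{192} (2020), 499--550.

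\bibitem{PT} D.~Polimeni and S.~Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. \textbf{238} (2024), 585--635.

\bibitem{ST} N.~Soave and S.~Terracini, \emph{Symbolic dynamics for the $N$-centre problem at negative energies}, Discrete Contin. Dyn. Syst. \textbf{32} (2012); arXiv:1201.0280.

\bibitem{Yu} G.~Yu, \emph{Scattering in the planar restricted $(N+1)$-body problem}, arXiv:2211.00916, revised version.

\end{thebibliography}

\end{document}
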